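\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lK}{\underline{\K}}
\newcommand{\uK}{\overline{\K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defin}[1]{\emph{\textbf{#1}}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem_star}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Orbit complexity and entropy by subadditivity]
{Random points, orbit complexity and entropy: a proof by subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Galatolo, Hoyrup and Rojas that,
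in a computable ergodic system, the orbit of every Martin-L\"of random
point has complexity equal to the Kolmogorov-Sinai entropy. No form of the
Shannon-McMillan-Breiman theorem is used, and neither are martingales or
upcrossing inequalities. The argument rests on an inequality for
subadditive sequences and on Ku\v{c}era's recurrence argument, both proved
here. The same inequality shows (i) that random points are statistically
typical, and (ii) that the supremum of the orbit complexities is the
topological entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Entropy is the average number of bits per unit of time that a dynamical
system produces. Kolmogorov complexity allows one to count the bits
produced by a single orbit, and Brudno \cite{Bru83} and White \cite{Whi93}
showed that in an ergodic system the two rates agree almost everywhere.
When the system is computable one can say at which points this happens.
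Galatolo, Hoyrup and Rojas \cite{GHR10} proved that it happens at all
Martin-L\"of random points. They considered two ways of observing an
orbit: through computable partitions, which gives a rate $\K_\mu(x,T)$,
and up to a small distance, which gives lower and upper rates $\lK(x,T)$
and $\uK(x,T)$. We give a new proof of their theorem, in the following form.

\begin{theorem_star}[\ref{main}]
Let $T$ be an ergodic endomorphism of a computable probability space
$(X,\mu)$ and let $x$ be $\mu$-random. Then $\K_\mu(x,T)=h_\mu(T)$. If $X$
is compact, then also $\lK(x,T)=\uK(x,T)=h_\mu(T)$.
\end{theorem_star}

The equality for $\lK$ is not claimed in \cite{GHR10}; here it needs no
extra argument. We also obtain the topological theorem of that paper,
with continuity in place of computability.

\begin{theorem_star}[\ref{top}]
If $T$ is a continuous map of a compact computable metric space, then
$\sup_x\lK(x,T)=\sup_x\uK(x,T)=h(T)$.
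\end{theorem_star}

The proof of the first theorem in \cite{GHR10} transfers to $X$, through
symbolic models, two theorems of V'yugin \cite{Vyu98}: the ergodic theorem
for random sequences, and a $\limsup$ version of the
Shannon-McMillan-Breiman theorem for them. It then uses the Levin-Schnorr
theorem to pass from measure to complexity, and an estimate on strings
differing in few places to pass from partitions to distances. Later work
replaced V'yugin's $\limsup$ by a limit. Hochman \cite{Hoc09} proved the
necessary upcrossing inequalities by a Vitali-type covering argument.
Hoyrup \cite{Hoy12} identified the limit by making Breiman's proof
effective, using martingale convergence, a maximal inequality for the
information function, and an ergodic theorem for dominated $\Delta^0_2$
functions. All these arguments study the measures of the cylinders along
an individual orbit.

We work instead with the complexity itself, which is subadditive and upper
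semi-computable. Suppose that one random orbit can be described at a rate
below $s$. The points having \emph{some} initial orbit segment describable
at a rate below $s$ form an effectively open set, and this set contains
the whole random orbit. It must then have measure one. So orbits can be
cut into cheap segments, their \emph{mean} complexity grows at rate at
most $s$, and Shannon's source coding theorem bounds the entropy by $s$.
The opposite inequality is block coding. The comparison between partitions
and distances is needed only in the mean, where it is immediate. In the
topological theorem, compactness takes the place of randomness.

The two tools are known. The cutting argument (lemma \ref{cut}) comes from
the proofs of Kingman's theorem by Katznelson and Weiss \cite{KW82},
Steele \cite{Ste89}, and Avila and Bochi \cite{AB09}. Hochman
\cite{Hoc09} already exploits the subadditivity of complexity. The
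recurrence lemma \ref{kucera} is due to Ku\v{c}era \cite{Kuc85} for the
Bernoulli shift. Its ergodic version is in \cite{BDHMS12,FGMN12}, where it
serves to transfer the classical Birkhoff theorem to random points, and
our proof is that of \cite{BDHMS12}. The contribution of this paper is
their combination in proposition \ref{key}. It requires no almost
everywhere theorem as input, and it yields at once the ergodic theorem for
random points and the lower bounds for both notions of complexity.

\section{Preliminaries}

\subsection{Computable probability spaces}

A \defin{computable metric space} is a complete metric space $(X,d)$ with
a dense sequence $(s_i)_{i\in\N}$ whose mutual distances are uniformly
computable. An \defin{r.e.\ open set} is the union of a recursively
enumerable family of balls $B(s_i,q)$ with $q$ rational. These sets are
closed under r.e.\ unions and finite intersections, and they include
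$\{d(\cdot,s_i)<\rho\}$ and $\{d(\cdot,s_i)>\rho\}$ for computable $\rho$.
Statements of this kind are always meant uniformly: an index of the result
can be computed from indices of the data.

A \defin{computable probability space} is such a space with a Borel
probability $\mu$ for which the measures of r.e.\ open sets are uniformly
lower semi-computable. (This is equivalent to the definition by the
Prokhorov metric \cite{HR09}.) A \defin{test} is a uniformly r.e.\
sequence of open sets $V_k$ with $\mu(V_k)<2^{-k}$. A point is
\defin{$\boldsymbol\mu$-random} if it belongs to $\bigcap_kV_k$ for no
test. As there are countably many tests, the set $R$ of random points has
measure one.

An \defin{endomorphism} is a measure-preserving map $T:X\to X$ that is
computable on a set $D$ of measure one, where $D$ is the intersection of a
uniformly r.e.\ sequence of open sets. This means that from an r.e.\ open
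set $V$ one can compute an r.e.\ open set $V'$ with
$T^{-1}V\cap D=V'\cap D$. A \defin{computable partition} is a finite
family of disjoint r.e.\ open sets of total measure one.

The next facts are standard \cite{HR09,GHR10}. We include their usual
proofs.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Every r.e.\ open set of measure one contains $R$.
\item For every endomorphism, $T(R)\subseteq R\subseteq D$.
\item From $i$ and rationals $0<a<b$ one can compute $\rho\in[a,b]$ such
that $\mu\{d(\cdot,s_i)=\rho\}=0$. We call the resulting balls
$B(s_i,\rho)$ \defin{good}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V=\bigcup_lB(s_{i_l},q_l)$ have measure one. Given $k$, search
for $n$ such that $\bigcup_{l\le n}B(s_{i_l},q_l-2^{-n})$ has measure
$>1-2^{-k}$. Then $\bigcap_{l\le n}\{d(\cdot,s_{i_l})>q_l-2^{-n}\}$ is
r.e.\ open, contains $X\setminus V$ and has measure $<2^{-k}$.

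(2) By (1), $R\subseteq D$. If $(V_k)$ is a test then so is $(V'_k)$, and
for $x\in D$ we have $Tx\in V_k$ if and only if $x\in V_k'$.

(3) For a closed rational interval $J$, the number
$m(J)=\mu\{d(\cdot,s_i)\in J\}$ is upper semi-computable. If $m(J)<2t$
with $t$ rational, one of the two outer thirds $J'$ of $J$ has $m(J')<t$,
and we can find one. Iterating from $J=[a,b]$ and $t=1$ gives nested
intervals that shrink to $\rho$.
\end{proof}

\subsection{Decidable sets of random points}\label{dec}

In sections \ref{stat} and \ref{meas} we regard $T$ as a map $R\to R$. A
subset of $R$ is \defin{effectively open} if it is the trace on $R$ of an
r.e.\ open set. It is \defin{decidable} if its complement in $R$ is
effectively open too. Lemma \ref{basic} has the following consequences.

\begin{itemize}
\item[(a)] Effectively open sets are closed under r.e.\ unions, finite
intersections and $T^{-1}$. The only one of measure one is $R$.
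\item[(b)] Decidable sets form an algebra closed under $T^{-1}$. Their
measures are computable, and are positive unless the set is empty. Good
balls and atoms of computable partitions have decidable traces.
\item[(c)] An effectively open set is the disjoint union of an r.e.\
family of nonempty decidable sets. Indeed, enumerate it as a union of
traces of good balls, remove from each the earlier ones, and keep the
pieces of positive measure.
\item[(d)] For compact $F\subseteq X$ and $\epsilon>0$ there is a
computable partition in which every atom meeting $F$ lies in some
$B(s_i,\epsilon)$. Indeed, cover $F$ by finitely many good balls
$B(s_i,\rho)$ with $\rho<\epsilon$, and take the join of the partitions
into $\{d(\cdot,s_i)<\rho\}$ and $\{d(\cdot,s_i)>\rho\}$.
\end{itemize}

\subsection{Kolmogorov complexity and orbit complexity}

Logarithms are in base $2$, and $K(w)$ is the prefix complexity of a
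finite word $w$ over $\N$ (see \cite{LV08}). The function $K$ is upper
semi-computable, and there is a constant $c\ge0$ such that, for all words
$u,v$ and letters $i$,
\begin{equation}\label{K}
\sum_w2^{-K(w)}\le1,\qquad K(uv)\le K(u)+K(v)+c,\qquad K(v)\le K(iv)+c.
\end{equation}

Let $\U=(U_i)$ be a finite or infinite sequence of subsets of $X$. A
\defin{$\U$-name} of $y$ of length $n$ is a word $w_0\ldots w_{n-1}$ with
$T^jy\in U_{w_j}$ for all $j<n$. Let $K_n(y,\U)$ be the least complexity
of such a name, and let $\B_\epsilon=(B(s_i,\epsilon))_{i\in\N}$.

\begin{definition}[\cite{GHR10}]
The \defin{symbolic}, \defin{lower} and \defin{upper orbit complexities}
of $x$ are
\begin{gather*}
\K_\mu(x,T)=\sup_{\xi}\ \limsup_n\frac{K_n(x,\xi)}{n},\\
\lK(x,T)=\sup_{\epsilon>0}\ \liminf_n\frac{K_n(x,\B_\epsilon)}{n},\qquad
\uK(x,T)=\sup_{\epsilon>0}\ \limsup_n\frac{K_n(x,\B_\epsilon)}{n},
\end{gather*}
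where $\xi$ ranges over the computable partitions.
\end{definition}

Since $K_n(x,\B_\epsilon)$ is monotone in $\epsilon$, the last two suprema
are limits as $\epsilon\to0$, and we may take $\epsilon$ rational.

\section{Subadditivity and statistics of random points}\label{stat}

\subsection{Cutting an orbit into cheap segments}

\begin{definition}
Let $T$ map a set $Y$ into itself. A \defin{cost} is a sequence of
functions $f_n:Y\to[0,\infty)$, with $f_0=0$, such that for some constant
$C$ and all $y,m,n$,
\[
f_{m+n}(y)\le f_m(y)+f_n(T^my),\qquad f_1(y)\le C,\qquad
f_n(Ty)\le f_{n+1}(y)+C.
\]
\end{definition}

We need two examples. The number of visits $\sum_{j<n}\one_A\circ T^j$ to
a set $A$ is a cost. If finitely many members of $\U$ cover $Y$, then
$f_n=K_n(\cdot,\U)+c$ (for $n\ge1$) is a cost by \eqref{K}.

\begin{lemma}\label{cut}
Let $(f_n)$ be a cost, $s>0$, and $\tau(y)=\inf\{n\ge1:f_n(y)<sn\}$. Then
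\begin{equation}\label{cutting}
f_n(y)\le sn+C\cdot\#\{0\le j<n:\tau(T^jy)>n-j\}.
\end{equation}
In particular, if $T$ preserves a probability $\mu$, the $f_n$ are
measurable and $\tau<\infty$ almost everywhere, then
$\limsup_n\frac1n\int f_n\,d\mu\le s$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. If $\tau(y)\le n$,
put $t=\tau(y)$, so that $f_t(y)<st$. Otherwise put $t=1$; then
$f_t(y)\le C$ and the index $j=0$ is counted in \eqref{cutting}. In both
cases $f_n(y)\le f_t(y)+f_{n-t}(T^ty)$. By induction, the last term is at
most $s(n-t)$ plus $C$ times the number of indices $j\ge t$ counted in
\eqref{cutting}. This proves \eqref{cutting}. Integrating it gives
$\int f_n\,d\mu\le sn+C\sum_{k=1}^n\mu\{\tau>k\}$, and the sum is $o(n)$
when $\tau<\infty$ almost everywhere.
\end{proof}

\begin{remark}\label{mean}
Below we use the mean ergodic theorem for indicators: if $T$ is ergodic,
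then $a_n=\frac1n\sum_{j<n}\one_A\circ T^j$ tends to $\mu(A)$ in $L^1$.
Even this follows from the lemma. The invariant function $\liminf a_n$ is
almost everywhere a constant $\alpha$, and the lemma for the cost $na_n$
gives $\mu(A)\le s$ for every $s>\alpha$. Apply the same to the complement
of $A$ and use bounded convergence.
\end{remark}

\subsection{Random orbits are no cheaper than average}

From here to the end of section \ref{meas}, $T$ is an ergodic endomorphism
of the computable probability space $(X,\mu)$.

\begin{lemma}[\cite{Kuc85,BDHMS12,FGMN12}]\label{kucera}
An effectively open set $U\subseteq R$ that contains the orbit of a random
point $x$ has measure one.
\end{lemma}

\begin{proof}
Suppose not, and fix rationals $\delta>0$ and $r$ with
$\mu(U)+\delta\le r<1$. Let $A$ be a nonempty decidable set and
$a_n=\frac1n\sum_{j<n}\one_A\circ T^j$. The numbers $\|a_n-\mu(A)\|_1$ are
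computable by \ref{dec}(b) and tend to $0$, so we can find $n$ with
$\|a_n-\mu(A)\|_1<\delta\mu(A)$. Put
\[
A'=A\cap T^{-1}U\cap\dots\cap T^{-n}U.
\]
For each $j<n$ we have $T^{-j}A'\subseteq T^{-j}A\cap T^{-n}U$. Taking
measures and averaging over $j$,
\[
\mu(A')\le\int_{T^{-n}U}a_n\,d\mu\le\mu(A)\mu(U)+\delta\mu(A)\le r\mu(A).
\]
Let $V_0=R$. Given $V_k$, split it into decidable pieces $A$ by
\ref{dec}(c), and let $V_{k+1}$ be the union of the sets $A'$. The $V_k$
are uniformly effectively open and $\mu(V_k)\le r^k$. They all contain
$x$, because $x\in A$ implies $x\in A'$. A subsequence therefore gives a
test that $x$ fails.
\end{proof}

\begin{proposition}\label{key}
Let $(f_n)$ be a cost on $R$ such that $\{f_n<q\}$ is effectively open,
uniformly in $n$ and in the rational $q$. Then for every $x\in R$,
\[
\liminf_n\frac{f_n(x)}{n}\ \ge\ \limsup_n\frac1n\int f_n\,d\mu.
\]
\end{proposition}

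\begin{proof}
Let $s$ be a rational greater than the left side. Since
$f_n(T^kx)\le f_{n+k}(x)+kC$, every $T^kx$ belongs to the effectively open
set $\{\tau<\infty\}=\bigcup_{n\ge1}\{f_n<sn\}$. This set has measure one
by lemma \ref{kucera}, so the right side is at most $s$ by lemma
\ref{cut}.
\end{proof}

\begin{corollary}\label{birkhoff}
The orbit of a random point visits each decidable set $A$ with limiting
frequency $\mu(A)$.
\end{corollary}

\begin{proof}
Apply the proposition to the numbers of visits to $A$ and to
$R\setminus A$.
\end{proof}

\begin{remark}
The statistical results of \cite{GHR10} follow. An open set $G$ is a
countable union of good balls, so a random orbit visits it with lower
frequency at least $\mu(G)$. By the Portmanteau theorem,
$\frac1n\sum_{j<n}f(T^jx)\to\int f\,d\mu$ for every $x\in R$ and every
bounded continuous $f$. Recurrence does not need ergodicity. If $A$ is the
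trace of a good ball, $(R\setminus A)\cup\bigcup_{n\ge1}T^{-n}A$ has
measure one by Poincar\'e's theorem, so it equals $R$ by \ref{dec}(a).
Thus a random point returns to every good ball containing it.
\end{remark}

\section{Measure-theoretic entropy}\label{meas}

\subsection{Entropy and codes}

We write $H$ for the Shannon entropy, under $\mu$, of a partition or of a
random variable with countably many values. For a finite measurable
partition $\xi$ let $\xi_n=\bigvee_{j<n}T^{-j}\xi$. Then
$h_\mu(T,\xi)=\lim_nH(\xi_n)/n$, and the \defin{Kolmogorov-Sinai entropy}
$h_\mu(T)$ is the supremum of $h_\mu(T,\xi)$ over all such $\xi$.

Besides the monotonicity and subadditivity of $H$, we use Shannon's source
coding theorem \cite[Chapter 5]{CT06}. If $\sum_w2^{-\ell(w)}\le1$, then
$H(W)\le\int\ell(W)\,d\mu$ for every random word $W$. Conversely, if $W$
takes finitely many values, each with positive probability, there is a
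prefix code for them of mean length at most $H(W)+1$.

\subsection{Orbit complexity vs entropy}

\begin{theorem}\label{main}
Let $T$ be an ergodic endomorphism of a computable probability space
$(X,\mu)$ and let $x$ be $\mu$-random. Then:
\begin{enumerate}
\item $K_n(x,\xi)/n\to h_\mu(T,\xi)$ for every computable partition $\xi$;
\item $\K_\mu(x,T)=h_\mu(T)$;
\item if $X$ is compact, $\lK(x,T)=\uK(x,T)=h_\mu(T)$.
\end{enumerate}
\end{theorem}

The theorem comes from an upper and a lower bound. The first is the
classical block coding argument.

\begin{lemma}\label{upper}
If $\xi$ is a computable partition and $x\in R$, then
\[
\limsup_nK_n(x,\xi)/n\le h_\mu(T,\xi).
\]
\end{lemma}

\begin{proof}
Fix $m$. By \ref{dec}(b), the $\xi$-names of length $m$ of points of $R$
have positive probabilities. Fix a prefix code for them of mean length at
most $H(\xi_m)+1$, and let $g(y)$ be the length of the codeword for the
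name of $y$. For each $r<m$, the name of $x$ of length $n$ can be
recovered, using this finite table, from $n$, $r$, its first $r$ letters,
and the codewords of the blocks starting at the times $j<n$ with
$j\equiv r\pmod m$. Averaging the $m$ resulting bounds,
\[
K_n(x,\xi)\le\frac1m\sum_{j<n}g(T^jx)+O(\log n).
\]
As $g$ is a linear combination of indicators of decidable sets, corollary
\ref{birkhoff} gives $\limsup_nK_n(x,\xi)/n\le(H(\xi_m)+1)/m$. Let
$m\to\infty$.
\end{proof}

\begin{lemma}\label{lower}
Let $\U=(U_i)$ be a uniformly r.e.\ sequence of open sets, finitely many
of which cover $R$. Let $\xi$ be a finite measurable partition and $F$ a
Borel set such that each $U_i\cap F$ lies in a single atom of $\xi$. Let
$\eta$ be the partition consisting of $F$ and the sets $P\setminus F$,
$P\in\xi$. Then for every $x\in R$,
\[
\liminf_nK_n(x,\U)/n\ge h_\mu(T,\xi)-H(\eta).
\]
\end{lemma}

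\begin{proof}
Let $W(y)$ be the first $\U$-name of $y$ of length $n$ and of least
complexity, in a fixed enumeration of words. Together with the $\eta$-name
of $y$, it determines the $\xi$-name of $y$. Indeed, the atom of $\xi$
containing $T^jy$ is read from $W(y)$ if $T^jy\in F$, and from $\eta$
otherwise. By \eqref{K} and the source coding theorem,
\[
H(\xi_n)\le H(W)+nH(\eta)\le\int K_n(\cdot,\U)\,d\mu+nH(\eta).
\]
It remains to apply proposition \ref{key} to the cost
$f_n=K_n(\cdot,\U)+c$. Its hypothesis holds because $\{f_n<q\}$ is the
union of the sets $\bigcap_{j<n}T^{-j}U_{w_j}$ over the r.e.\ set of words
$w$ of length $n$ with $K(w)+c<q$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Item (1) is lemma \ref{upper} together with lemma \ref{lower} for
$\U=\xi$ and $F=X$.

\emph{Upper bounds.} By (1), $\K_\mu(x,T)\le h_\mu(T)$. If $X$ is compact
and $\epsilon>0$, then \ref{dec}(d) gives a computable partition $\zeta$
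each of whose atoms lies in some $B(s_i,\epsilon)$. A fixed substitution
of letters turns $\zeta$-names into $\B_\epsilon$-names, so
$K_n(x,\B_\epsilon)\le K_n(x,\zeta)+O(1)$. Hence
$\uK(x,T)\le\K_\mu(x,T)\le h_\mu(T)$.

\emph{Lower bounds.} Let $\xi$ be any finite measurable partition and let
$\beta>0$. As in Misiurewicz's proof of the variational principle
\cite{Mis76}, we approximate the atoms $P\in\xi$ from inside by compact
sets $F_P$, using the regularity of $\mu$. Put $F=\bigcup_PF_P$. The
partition $\eta$ of lemma \ref{lower} has at most $\#\xi+1$ atoms, so
$H(\eta)<\beta$ once $\mu(F)$ is close enough to $1$. Choose a rational
$\epsilon>0$ so small that no ball of radius $\epsilon$ meets two of the
disjoint compact sets $F_P$.

Lemma \ref{lower} now applies when $\U$ is the computable partition given
by \ref{dec}(d) for $F$ and $\epsilon$, so
$\K_\mu(x,T)\ge h_\mu(T,\xi)-\beta$. If $X$ is compact it also applies to
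$\U=\B_\epsilon$, so $\lK(x,T)\ge h_\mu(T,\xi)-\beta$. Since $\xi$ and
$\beta$ are arbitrary, (2) and (3) follow.
\end{proof}

\section{Topological entropy}

\subsection{Spanning sets}

Let $X$ be a compact computable metric space and $T:X\to X$ a continuous
map. A set $E\subseteq X$ is \defin{$\boldsymbol{(n,\epsilon)}$-spanning}
if for each $y\in X$ there is $z\in E$ with $d(T^jy,T^jz)<\epsilon$ for
all $j<n$. If $N(n,\epsilon)$ is the least size of such a set, the
\defin{topological entropy} is
\[
h(T)=\sup_{\epsilon>0}\ \limsup_n\frac1n\log N(n,\epsilon).
\]

\subsection{Orbit complexity vs entropy}

As noted in \cite{GHR10}, the next theorem can be deduced from the results
of Brudno and White and the variational principle. The measure-free proof
given there goes through a dimension-like entropy and an effective version
of it. Lemma \ref{cut} gives the result directly. Its use together with
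compactness goes back to Furstenberg \cite{Fur67} and Bowen \cite{Bow73}.

\begin{theorem}\label{top}
If $T$ is a continuous map of a compact computable metric space $X$, then
\[
\sup_{x\in X}\lK(x,T)=\sup_{x\in X}\uK(x,T)=h(T).
\]
\end{theorem}

\begin{proof}[Proof of $\uK(x,T)\le h(T)$]
Fix $\epsilon$, $m$ and an $(m,\epsilon)$-spanning set of size
$N=N(m,\epsilon)$. Choose a $\B_\epsilon$-name of length $m$ for each of
its points. Every point of $X$ has one of these words as a
$\B_{2\epsilon}$-name. So $x$ has a $\B_{2\epsilon}$-name of length $n$
that is a prefix of a concatenation of $\lceil n/m\rceil$ of them, and
\[
K_n(x,\B_{2\epsilon})\le\lceil n/m\rceil\,\lceil\log N\rceil+O(\log n).
\]
Thus $\limsup_nK_n(x,\B_{2\epsilon})/n\le(\log N(m,\epsilon)+1)/m$. Let
$m\to\infty$ and take the supremum over $\epsilon$.
\end{proof}

\begin{proof}[Proof of $h(T)\le\sup_x\lK(x,T)$]
Let $s>\sup_x\lK(x,T)$, fix $\epsilon$, and consider the cost
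$f_n=K_n(\cdot,\B_\epsilon)+c$ on $X$. The sets $\{f_n<sn\}$ are open by
continuity of $T$, and they cover $X$ by the choice of $s$. By
compactness, $\tau$ is bounded by some $L$, so \eqref{cutting} gives
$f_n\le sn+CL$ on $X$. By \eqref{K}, at most $2^{sn+CL}$ words have
complexity at most $sn+CL$. For each such word of length $n$ that names a
point, pick one point that it names. The chosen points form an
$(n,2\epsilon)$-spanning set. Hence $N(n,2\epsilon)\le2^{sn+CL}$ for all
$n$, and $h(T)\le s$ because $\epsilon$ was arbitrary.
\end{proof}

\end{document}
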